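\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\xx}{\mathrm x}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\ws}{\overset{*}{\rightharpoonup}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}

\title[Doubly nonlinear equations without compactness]{Energy-dissipation inequalities for doubly nonlinear equations without compactness, and a convex energy with no gradient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
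Pinzi, Riva and Savar\'e proved that De Giorgi's functional for a doubly nonlinear equation has a nonpositive minimum, for energies with boundedly compact sublevels on a separable reflexive space. We extend this to every Banach space. On reflexive and dual spaces we replace compactness by weak lower semicontinuity (with coercivity in the nonreflexive case), relaxing the slope in the weak topology, and we allow the domain of the energy to move. The conclusion is also stronger: without a chain rule, a single curve satisfies the energy-dissipation inequality for all exponential weights, and on all subintervals up to an arbitrarily small energy defect.

The defect cannot be removed, and neither can the weak relaxation. For the latter we construct a convex Lipschitz energy on a uniformly convex renorming of $\ell^2$ that has no gradient flow from the origin.
\end{abstract}

\maketitle

\section*{Introduction}

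This paper concerns absolutely continuous solutions of
\begin{equation}\label{DNE}
\partial\psi(\dot\xx(t))+\partial\varphi(\xx(t))\ni0\quad\text{for a.e. }t\in(0,T),\qquad \xx(0)=x_0,
\end{equation}
in a Banach space. The \emph{dissipation potential} $\psi$ is convex and superlinear, and the \emph{energy} $\varphi$ is lower semicontinuous and possibly nonconvex. De Giorgi's principle trades \eqref{DNE} for a scalar inequality. Let
\[
S^-(x):=\inf\Big\{\liminf_n\psi^*(-z_n):\ z_n\in\partial\varphi(x_n),\ x_n\to x\Big\}
\]
be the relaxed slope, and for $a\ge0$ set
\[
\J^a(t,\xx):=e^{-at}\varphi(\xx(t))+\int_0^te^{-ar}\big(\psi(\dot\xx)+S^-(\xx)+a\varphi(\xx)\big)\,dr-\varphi(x_0).
\]
Under a chain rule and a closure condition on $\partial\varphi$, every curve with $\J^a(T,\xx)\le0$ solves \eqref{DNE}. The existence problem is thus to find such a curve.

Pinzi, Riva and Savar\'e \cite[Theorem 2.5]{PRS} proved that $\min\J^a(T,\cdot)\le0$. They assume that the space is separable and reflexive, that bounded parts of the sublevels of $\varphi$ are compact, that $\varphi$ has a linear lower bound, and that $\psi(0)<\infty$. They also need $a>0$, or else the same compactness for $S^-$. Their Theorem 6.5 covers state-dependent potentials and energies that are differentiable in time on a fixed domain. We improve these results in four directions.
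\begin{enumerate}
\item \emph{Compactness.} Weak lower semicontinuity suffices on separable reflexive spaces, and weak$^*$ lower semicontinuity with coercivity suffices on duals of separable spaces (Theorem \ref{main}). The slope is relaxed in the weak$^*$ topology. In the compact case it dominates $S^-$.
\item \emph{The space.} Under the hypotheses of \cite{PRS} on $\varphi$ and $\psi$, their theorem holds in every Banach space (Corollary \ref{banach}).
\item \emph{Time dependence.} The energy need only be lower semicontinuous in time, subject to a one-sided bound on its subgradients. Its domain may move, and $\psi(t,x,0)$ may be infinite.
\item \emph{The conclusion.} One curve works for all $a\ge0$ and all $t$. Given $\eta>0$, it can be chosen to satisfy the inequality on \emph{every} interval $[s,t]$ up to the error $\eta$, with a slope that only sees energies below $\varphi+\eta$.
\end{enumerate}
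Example \ref{comb} shows that $\eta=0$ is impossible in (4). Theorem \ref{counter} shows that the weak relaxation in (1) is unavoidable: without compactness, \eqref{DNE} can have no solution even if $\varphi$ is convex and Lipschitz and $\psi$ is half the square of a uniformly convex norm on $\ell^2$. For the Hilbert norm a solution always exists \cite{Br}. We know of no earlier nonexistence example with two continuous convex potentials.

Earlier existence theorems for \eqref{DNE} include \cite{CV,MRS}, which use compactness. Weak topologies appear in the minimizing movement theories of \cite{AGS,MR,Ruf}. The closest of these to Theorem \ref{main} is Ruf's \cite{Ruf}, which works in duals of separable spaces and admits potentials more degenerate than ours, for energies with a fixed domain. Recent variational approaches in metric spaces are in \cite{ASS,GQ}. To our knowledge, none of these works gives (3) or (4).

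\subsection*{Outline of the strategy in Euclidean spaces}
We do not use the minimax argument of \cite{PRS}.

\textbf{Step 1. Descent along the Moreau envelope.} Let $x$ realize $\varphi_\eps(y)=\min_x\{\varphi(x)+|y-x|^2/2\eps\}$. Then $z=(y-x)/\eps$ is both a subgradient of $\varphi$ at $x$ and a supergradient of $\varphi_\eps$ at $y$. Moving $y$ with a velocity $v\in\partial\psi^*(-z)$ lowers $\varphi_\eps$ at least at the rate $\psi(v)+\psi^*(-z)$. This is the proximal feedback of control theory \cite{CLSS}, and the resulting inequality is a superoptimality principle in the sense of \cite{Sw}. It needs no sum rule and no variational interpolant.

\textbf{Step 2. The limit.} As $\eps\to0$ we obtain a curve $\xx$ and a function $E\ge\varphi(\xx)$ that satisfy the inequality on all intervals.

\textbf{Step 3. Restarting.} When $E-\varphi(\xx)$ exceeds $\eta$, we start again from the true energy. This can happen only finitely often. We borrow this device from fluid dynamics \cite{FJL,ELS}.

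\subsection*{Issues arising in infinite dimension}
The kernel $|y-x|^2$ must be differentiable and must keep the proximal points bounded. We use a smooth norm in the reflexive case and a weak Hilbertian norm, as in \cite[Section 5.1]{AGS}, in the coercive case. The counterexample shares an idea with the counterexamples to Peano's theorem \cite{Yo,Go}: infinitely many modes are excited at times decreasing to $0$, and none of them can be the first. The difficulty is to produce this behaviour with two convex potentials.

\medskip
\textbf{Plan of the paper.} Section \ref{s1} fixes notation and Section \ref{s2} states the results. Sections \ref{s3} and \ref{s4} prove the main theorem. Section \ref{s5} deduces the statements on $\J^a$, and Section \ref{s6} contains the counterexample.

\section{Notation and preliminaries}\label{s1}

Unless stated otherwise, $Z$ is a separable Banach space and $X=Z^*$. This includes every separable reflexive $X$, with $Z=X^*$. Closed balls of $X$ are weak$^*$ compact and metrizable. A norm absolutely continuous curve $\xx\in AC([0,T];X)$ has a weak$^*$ derivative $\dot\xx$ a.e., and $\langle z,\xx(t)-\xx(s)\rangle=\int_s^t\langle z,\dot\xx\rangle\,dr$ for $z\in Z$. The letter $C$ denotes constants that may change from line to line.

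We use viscosity Fr\'echet subgradients, as in \cite{PRS}, but jointly in time and space. Let $\varphi\colon[0,T]\times X\to(-\infty,\infty]$, $t<T$ and $\varphi(t,x)<\infty$. A pair $(p,z)\in\R\times Z$ belongs to $\partial\varphi(t,x)$ if it equals $\mathrm D\Theta(t,x)$ for some $\Theta\in C^1(\R\times X)$ such that $\varphi-\Theta$ has a local minimum on $[0,T]\times X$ at $(t,x)$. The definition for time-independent energies on any Banach space is analogous.

In an arbitrary Banach space an absolutely continuous curve may have no derivative. There we read $\psi(\dot\xx(t))$ in $\J^a$ as
\begin{equation}\label{rate}
\liminf_{n\to\infty}\psi\big(n(\xx(t+1/n)-\xx(t))\big).
\end{equation}
For a.e.\ differentiable curves this gives the usual integrals; see Section \ref{s5}.

\section{Dissipative pairs and main results}\label{s2}

\subsection{Assumptions}
For the energy $\varphi\colon[0,T]\times X\to(-\infty,\infty]$ we assume:
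\begin{itemize}
\item[($\varphi$1)] $\varphi$ is sequentially weak$^*$ lower semicontinuous in $(t,x)$, and $\varphi(t,x)\ge-c(1+\|x\|)$ for some $c\ge0$;
\item[($\varphi$2)] either $X$ is reflexive, or every sublevel of $\varphi$ is bounded.
\end{itemize}
For $\psi\colon[0,T]\times X\times X\to(-\infty,\infty]$, with $\psi^*(t,x,z):=\sup_v\{\langle z,v\rangle-\psi(t,x,v)\}$ for $z\in Z$, we assume:
\begin{itemize}
\item[($\psi$1)] $\psi(t,x,\cdot)$ is proper, convex and weak$^*$ lower semicontinuous;
\item[($\psi$2)] for each $M>0$ there is $c_M\ge0$ with $\psi(t,x,v)\ge M\|v\|-c_M$ for all $t,x,v$;
\item[($\psi$3)] if $t_n\to t$, $x_n\ws x$ and $\sup_n\varphi(t_n,x_n)<\infty$, then $\limsup_n\psi^*(t_n,x_n,z)\le\psi^*(t,x,z)$ for each $z\in Z$.
\end{itemize}
Thus $\psi^*\le c_M$ for $\|z\|\le M$, and $\psi^*(t,x,\cdot)$ is finite and continuous. The power of the external forces is controlled by
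\begin{itemize}
\item[(P)] $\psi^*(t,x,-z)-p\ge-c(1+\varphi^+(t,x))$ for all $(p,z)\in\partial\varphi(t,x)$.
\end{itemize}

\begin{rem}
If $\varphi$ and $\psi$ are autonomous, $\psi=\psi(v)$ and $\psi(0)<\infty$, then ($\psi$3) is trivial. Condition (P) holds because $p\le0$ and $\psi^*\ge-\psi(0)$.

Condition (P) also allows moving constraints. Let $\varphi(t,\cdot)$ be the indicator function of a set that moves $L$-Lipschitz continuously in the Hausdorff distance. Then $p\le L\|z\|$ on $\partial\varphi$, so (P) holds if $\psi$ is bounded for $\|v\|\le L$.
\end{rem}

The \emph{slope at energy level $e\in\R$} is
\[
S(t,x,e):=\inf\liminf_{n\to\infty}\big(\psi^*(t_n,x_n,-z_n)-p_n\big),
\]
where the infimum runs over all sequences with
\[
(p_n,z_n)\in\partial\varphi(t_n,x_n),\qquad t_n\to t,\qquad x_n\ws x,\qquad\limsup_n\varphi(t_n,x_n)\le e.
\]
It is nonincreasing in $e$, and $S\ge-c(1+e^+)$ by (P). If we also require $\|x_n\|\le R$, a diagonal argument shows that the resulting function is weak$^*$ lower semicontinuous. Taking the infimum over $R\in\mathbb N$, we see that $S$ is Borel on every ball.

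A \emph{dissipative pair} on $[t_0,T]$ consists of $\xx\in AC([t_0,T];X)$ and a function $E$ of bounded variation with the following properties. We have $E(t)\ge\varphi(t,\xx(t))$ for all $t$, with equality at $t_0$. The functions $\psi(r,\xx,\dot\xx)$ and $S(r,\xx,E)$ are integrable, and
\begin{equation}\label{EDI}
E(t)+\int_s^t\big(\psi(r,\xx,\dot\xx)+S(r,\xx,E)\big)\,dr\le E(s)\qquad\text{for all }t_0\le s\le t\le T.
\end{equation}

\subsection{Main result}

\begin{theorem}\label{main}
Assume \textup{($\varphi$1)--($\varphi$2)}, \textup{($\psi$1)--($\psi$3)} and \textup{(P)}. Let $\varphi(0,x_0)<\infty$ and $\eta>0$. There is a dissipative pair on $[0,T]$ with $\xx(0)=x_0$ and
\begin{equation}\label{defect}
\varphi(t,\xx(t))\le E(t)\le\varphi(t,\xx(t))+\eta\qquad\text{for all }t\in[0,T].
\end{equation}
For every $a\ge0$ and all $s\le t$ it satisfies
\begin{equation}\label{weighted}
e^{-at}E(t)+\int_s^te^{-ar}\big(\psi(r,\xx,\dot\xx)+S(r,\xx,E)+aE\big)\,dr\le e^{-as}E(s).
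\end{equation}
\end{theorem}

The first corollary contains \cite[Theorem 2.5]{PRS}. We call a set \emph{boundedly compact} if it meets each closed ball in a compact set. Let $S^-_\eta\ge S^-$ be defined like $S^-$, using only sequences with $\limsup_n\varphi(x_n)\le\varphi(x)+\eta$.

\begin{cor}\label{banach}
Let $Y$ be any Banach space. Let $\varphi\colon Y\to(-\infty,\infty]$ have boundedly compact sublevels, with $\varphi\ge-c(1+\|\cdot\|)$. Let $\psi\colon Y\to(-\infty,\infty]$ be convex, lower semicontinuous and superlinear, with $\psi(0)<\infty$. For $x_0\in\dom\varphi$ and $\eta>0$ there is $\xx\in AC([0,T];Y)$ with $\xx(0)=x_0$ such that
\begin{gather}
\J^a(t,\xx)\le0\qquad\text{for all }t\in[0,T]\text{ and }a\ge0,\notag\\
\varphi(\xx(t))+\int_s^t\big(\psi(\dot\xx)+S^-_\eta(\xx)\big)\,dr\le\varphi(\xx(s))+\eta\qquad\text{for all }s\le t.\label{local}
\end{gather}
If $a>0$, or if $S^-$ has boundedly compact sublevels, then $\J^a(T,\cdot)$ attains its minimum among the curves starting from $x_0$.
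\end{cor}

The nonautonomous counterpart is Corollary \ref{nonaut}. As usual, a closure condition and a chain rule turn the inequality into the equation.

\begin{cor}\label{solutions}
In Theorem \ref{main}, suppose that sets $\partial^*\varphi(t,x)\subset\R\times Z$ satisfy:
\begin{itemize}
\item[\textup{(S)}] if $S(t,x,e)<\infty$, then $\psi^*(t,x,-z)-p\le S(t,x,e)$ for some $(p,z)\in\partial^*\varphi(t,x)$;
\item[\textup{(CR)}] along each dissipative pair, $\varphi(t,\xx(t))$ is absolutely continuous, and for a.e.\ $t$ its derivative is at least $p+\langle z,\dot\xx(t)\rangle$ for all $(p,z)\in\partial^*\varphi(t,\xx(t))$.
\end{itemize}
Then $E=\varphi(\cdot,\xx)$ and \eqref{EDI} is an equality. For a.e.\ $t$ there is $(p,z)\in\partial^*\varphi(t,\xx(t))$ with $-z\in\partial_v\psi(t,\xx(t),\dot\xx(t))$.
\end{cor}

\begin{proof}
For a.e.\ $t$ choose $(p,z)$ by (S), with $e=E(t)$. Then
\[
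\tfrac d{dt}\varphi(t,\xx)\ge p+\langle z,\dot\xx\rangle\ge p-\psi^*(t,\xx,-z)-\psi(t,\xx,\dot\xx)\ge-S(t,\xx,E)-\psi(t,\xx,\dot\xx).
\]
Integrating and using \eqref{EDI} gives $\varphi(t,\xx(t))\ge E(t)\ge\varphi(t,\xx(t))$. So all these inequalities are equalities a.e., including Fenchel's.
\end{proof}

\subsection{Optimality}

\begin{theorem}\label{counter}
On $X=\ell^2$ there are an equivalent uniformly convex norm $\|\cdot\|$ and a convex Lipschitz function $\varphi\colon X\to\R$ with bounded sublevels with the following property. For $\psi=\frac12\|\cdot\|^2$, $x_0=0$ and every $T>0$, problem \eqref{DNE} has no absolutely continuous solution. Moreover, $\J^a(T,\xx)>0$ for all $a\ge0$ and all $\xx\in AC([0,T];X)$ with $\xx(0)=0$.
\end{theorem}

In particular, no curve of maximal slope starts from $0$. Theorem \ref{main} applies to this energy, so it becomes false if $x_n\ws x$ is replaced by norm convergence in the definition of $S$. The norm we construct is not smooth, and we do not know whether a smooth one can be used.

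\begin{ex}[The defect cannot vanish]\label{comb}
In $\R\times\R^2$ let $\psi=\frac12|\cdot|^2$. Fix distinct unit vectors $w_n\in\R^2$, and for $n\ge2$ put
\[
\Gamma_n:=\big\{\big(r,\tfrac1n(r-\tfrac1n)w_n\big):\ \tfrac1n\le r\le1\big\}.
\]
Let $\varphi(r,w)=-r-\frac1n$ on $\Gamma_n$, let $\varphi(r,0)=-r$ on the rest of the axis $[0,1]\times\{0\}$, and let $\varphi=\infty$ elsewhere. The sublevels are compact. From each point of $\dom\varphi$ with $r<1$, the energy decreases along a segment at rate at least $1/\sqrt2$. Hence $S^-\ge\frac14$ for $r<1$.

Suppose that $\xx(0)=0$ and that \eqref{local} holds with $\eta=0$ and the slope $S^-$. Then $\xx$ is nonconstant and $\varphi\circ\xx$ is nonincreasing. The sets $\Gamma_n\setminus\{(\frac1n,0)\}$ are disjoint and open in $\dom\varphi$. Replacing each excursion into one of them by its base point $(\frac1n,0)$ therefore gives a nonconstant continuous curve on the axis. Consequently, for large $n$, the curve $\xx$ visits $(\frac1n,0)$ and later a point $(r,0)$, with $\frac1n<r<\frac2n$, that is not a base point. Its energy rises from $-\frac2n$ to $-r$, a contradiction.
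\end{ex}

\section{Descent along the Moreau envelope}\label{s3}

Here and in Section \ref{s4} the hypotheses of Theorem \ref{main} are in force. We fix $t_0\in[0,T)$ and $x_0$ with $e_0:=\varphi(t_0,x_0)<\infty$.

\subsection{The envelope}
If $X$ is reflexive, then $X^*$ is separable, so $X$ has an equivalent norm $\|\cdot\|'\ge\|\cdot\|$ that is Fr\'echet differentiable away from $0$ \cite[Theorem II.3.1]{DGZ}. We then set $q(w):=\frac12(\|w\|')^2$. Otherwise we set $q(w):=\frac12\sum_n2^{-n}\langle\zeta_n,w\rangle^2$, with $(\zeta_n)$ dense in the unit ball of $Z$.

In both cases $q\ge0$ is $C^1$ and sequentially weak$^*$ lower semicontinuous, and $\mathrm Dq$ takes values in $Z$. Bounded sequences with $q(w_n)\to0$ satisfy $w_n\ws0$. Put $\kappa(r,w):=\frac12r^2+q(w)$ and, for $0<\eps\le1$,
\begin{equation}\label{env}
\varphi_\eps(t,y):=\min_{(s,x)\in[0,T]\times X}\big\{\varphi(s,x)+\eps^{-1}\kappa(t-s,y-x)\big\}.
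\end{equation}
There is $c'\ge c$, independent of $\eps$, such that
\begin{equation}\label{lower}
\varphi(s,x)+(2\eps)^{-1}\kappa(t-s,y-x)\ge-c'(1+\|y\|).
\end{equation}
In the reflexive case this follows from $\frac14\|w\|^2-c\|w\|\ge-c^2$. In the other case $\varphi$ is bounded below.

By \eqref{lower} and ($\varphi$2), the sublevels in \eqref{env} are bounded, uniformly for bounded $y$. Hence the minimum is attained. Extracting weak$^*$ limits of minimizers shows that $\varphi_\eps$ is lower semicontinuous for the norm. Moreover, for each $\Lambda$ there is $C_\Lambda$, independent of $\eps$, such that every minimizer $(s,x)$ satisfies
\begin{equation}\label{prox}
\kappa(t-s,y-x)\le C_\Lambda\eps,\quad\|x\|\le C_\Lambda\qquad\text{if }\ \|y\|\le\Lambda\ \text{ and }\ \varphi_\eps(t,y)\le\Lambda.
\end{equation}

\subsection{An a priori estimate}

\begin{lemma}\label{apriori}
There is $\Lambda$ with the following property. Let $\tau\in[t_0,T]$ and $y\in AC([t_0,\tau];X)$ with $y(t_0)=x_0$. Let $\ell,g\in L^1(t_0,\tau)$ and let $U$ be bounded and measurable. Suppose that
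\begin{gather*}
\ell\ge M\|\dot y\|-c_M\ \text{ for all }M,\qquad g\ge-c(2+U^+)\qquad\text{a.e.},\\
-c'(1+\|y(t)\|)\le U(t)\le e_0+T-\int_{t_0}^t(\ell+g)\,dr\qquad\text{for all }t.
\end{gather*}
Then $\sup|U|+\sup\|y\|+\int_{t_0}^\tau(|\ell|+|g|)\,dr\le\Lambda$.
\end{lemma}

\begin{proof}
Since $\ell\ge-c_1$, we have $U(t)\le C+c\int_{t_0}^tU^+$. Gr\"onwall's lemma gives $U\le C$, and so $g\ge-C$. Therefore $\int_{t_0}^t\ell\le C+c'\int_{t_0}^t\|\dot y\|$, and the choice $M=c'+1$ bounds $\int\|\dot y\|$. This bounds $y$ and $U$, and then $\int(\ell+g)$ from above. Both $\ell$ and $g$ are bounded below.
\end{proof}

\subsection{Approximate curves}
Take $\eps$ so small that $T_\eps:=T-\eps^{1/3}>t_0$ and $\sqrt{2C_\Lambda\eps}<\eps^{1/3}$.

\begin{df}
An \emph{$\eps$-arc} on $[t_0,\tau]$, with $\tau\le T_\eps$, is a partition of $[t_0,\tau)$ into at most countably many intervals $I_i=[t_i,t_i+h_i)$ carrying labels $(s_i,x_i,p_i,z_i,v_i)$. We require the functions defined on $I_i$ by
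\[
v:=v_i,\qquad\ell:=\psi(s_i,x_i,v_i),\qquad g:=\psi^*(s_i,x_i,-z_i)-p_i
\]
to be integrable. With $y(t):=x_0+\int_{t_0}^tv$ and $U(t):=e_0-\int_{t_0}^t(\ell+g-\eps)$, we also require:
\begin{itemize}
\item[(i)] $(s_i,x_i)$ realizes $\varphi_\eps(t_i,y(t_i))$, $s_i<T$ and $(p_i,z_i)\in\partial\varphi(s_i,x_i)$;
\item[(ii)] $h_i(1+\|v\|+|\ell+g-\eps|)\le\eps$ on $I_i$;
\item[(iii)] $\varphi_\eps(t,y(t))\le U(t)$ for all $t\in[t_0,\tau]$.
\end{itemize}
\end{df}

For $r\in I_i$ these conditions give
\begin{equation}\label{label}
\varphi(s_i,x_i)\le U(t_i)\le U(r)+\eps.
\end{equation}
By (P), ($\psi$2) and \eqref{lower}, Lemma \ref{apriori} therefore applies to every $\eps$-arc.

\begin{prop}\label{arcs}
There is an $\eps$-arc on $[t_0,T_\eps]$.
\end{prop}

\begin{proof}
The empty family is an arc, because $\varphi_\eps(t_0,x_0)\le e_0$. Order the arcs by inclusion. The union of a chain is an arc: integrability follows from the uniform bound in Lemma \ref{apriori}, and (iii) extends to the right endpoint by lower semicontinuity of $\varphi_\eps$. Zorn's lemma gives a maximal arc, defined on $[t_0,\tau]$. Suppose that $\tau<T_\eps$.

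Let $(s,x)$ realize $\varphi_\eps(\tau,y(\tau))$. By \eqref{prox}, $s<T$. Minimality in \eqref{env} gives
\[
(p,z):=\eps^{-1}\mathrm D\kappa(\tau-s,y(\tau)-x)\in\partial\varphi(s,x).
\]
By ($\psi$1), ($\psi$2) and weak$^*$ compactness, there is $v\in X$ with $-\langle z,v\rangle=\psi(s,x,v)+\psi^*(s,x,-z)$. Using $(s,x)$ as a competitor, we get, as $h\downarrow0$,
\begin{align*}
\varphi_\eps(\tau+h,y(\tau)+hv)&\le\varphi_\eps(\tau,y(\tau))+h(p+\langle z,v\rangle)+o(h)\\
&\le U(\tau)-h\big(\psi(s,x,v)+\psi^*(s,x,-z)-p\big)+o(h).
\end{align*}
So we can append a short interval with label $(s,x,p,z,v)$, which contradicts maximality.
\end{proof}

\section{Passage to the limit and reduction of the defect}\label{s4}

\begin{prop}\label{pair}
There is a dissipative pair on $[t_0,T]$ with $\xx(t_0)=x_0$, such that $E$ is right-continuous and $E(T)=\varphi(T,\xx(T))$.
\end{prop}

\begin{proof}
\textbf{Step 1: compactness.} Take arcs from Proposition \ref{arcs} for a sequence $\eps_n\to0$, and extend $v_n,\ell_n,g_n$ by zero up to $T$. Put $A_n(t):=\int_{t_0}^t\ell_n$ and $B_n(t):=\int_{t_0}^tg_n$. The integrands are uniformly bounded below and bounded in $L^1$. For all $M$ and $s\le t$,
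\begin{equation}\label{equi}
M\|y_n(t)-y_n(s)\|\le A_n(t)-A_n(s)+c_M(t-s).
\end{equation}
Thus the $y_n$ are bounded and equicontinuous. By the theorems of Helly and Ascoli, along a subsequence $A_n\to A$, $B_n\to B$ and $y_n\ws\xx$ at every time.

Inequality \eqref{equi} passes to the limit. Summing it over disjoint intervals and taking $M$ large shows that $\xx$ is absolutely continuous. Set $E:=e_0-A-B$, so that $U_n(r)\to E(r)$ for $r<T$.

\textbf{Step 2: the slope.} Fix $r<T$. For large $n$, let $(s_n(r),x_n(r))$ be the point in the label of the interval containing $r$. By (ii), \eqref{prox} and \eqref{label},
\begin{equation}\label{conv}
s_n(r)\to r,\qquad x_n(r)\ws\xx(r),\qquad\limsup_n\varphi(s_n(r),x_n(r))\le E(r).
\end{equation}
Hence $\varphi(r,\xx(r))\le E(r)$ and $S(r,\xx(r),E(r))\le\liminf_ng_n(r)$. Fatou's lemma gives
\[
\int_s^tS(r,\xx,E)\,dr\le B(t)-B(s).
\]

\textbf{Step 3: the dissipation.} For $z\in Z$, Fenchel's inequality reads $\langle z,v_n\rangle\le\ell_n+\psi^*(s_n,x_n,z)$, and the last term is uniformly bounded above. By \eqref{conv}, ($\psi$3) and Fatou's lemma,
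\[
\langle z,\xx(t)-\xx(s)\rangle\le A(t)-A(s)+\int_s^t\psi^*(r,\xx(r),z)\,dr\qquad\text{for }s\le t<T.
\]
In particular the last integrand is integrable. Differentiate, and take the supremum over a countable dense set of $z$. By ($\psi$1), the function $\psi(r,\xx,\dot\xx)$ is measurable and at most $A'(r)$ a.e. Since $A(t)+c_1t$ is nondecreasing, $\int_s^t\psi(r,\xx,\dot\xx)\,dr\le A(t)-A(s)$. Together with Step 2, this proves \eqref{EDI} for $t<T$.

\textbf{Step 4: normalization.} Replace $E(t)$ by $E(t+)$ for $t<T$. This changes countably many values and preserves \eqref{EDI}. Lower semicontinuity preserves $E\ge\varphi(\cdot,\xx)$, and so $e_0\le E(t_0+)\le e_0$. Finally set $E(T):=\varphi(T,\xx(T))\le E(T-)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start with a pair on $[0,T]$ from Proposition \ref{pair}, and put
\[
d(t):=E(t)-\varphi(t,\xx(t)),\qquad F(t):=E(t)+\int_0^t\big(\psi(r,\xx,\dot\xx)+S(r,\xx,E)\big)\,dr.
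\]
Then $F$ is nonincreasing and $d(0)=d(T)=0$. Right continuity of $E$ and lower semicontinuity of $\varphi$ give $\limsup_{t\downarrow\tau}d(t)\le d(\tau)$ for every $\tau<T$.

If $d\le\eta$ everywhere, we stop. Otherwise $\tau_1:=\inf\{t:d(t)>\eta\}$ lies in $(0,T)$, and $d(\tau_1)\ge\eta$. On $[\tau_1,T]$ replace the pair by one from Proposition \ref{pair} starting at $\xx(\tau_1)$. The result is a dissipative pair with the same normalization. It has $d\le\eta$ on $[0,\tau_1]$ and $d(\tau_1)=0$, and $F$ jumps down by at least $\eta$ at $\tau_1$.

Repeating this $m$ times gives $\tau_1<\dots<\tau_m$ and a pair with $F(0)-F(T)\ge m\eta$. Apply Lemma \ref{apriori} with $t_0=0$, $y=\xx$, $U=E$, $\ell=\psi$ and $g=S$. It gives $F(T)\ge-\Lambda$, independently of $m$. So the procedure stops, and \eqref{defect} holds.

Finally, monotonicity of $F$ gives $e^{-at}F(t)+a\int_s^te^{-ar}F(r)\,dr\le e^{-as}F(s)$. Integration by parts turns this into \eqref{weighted}.
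\end{proof}

\section{Arbitrary Banach spaces and nonautonomous energies}\label{s5}

We localize to a ball, as in \cite[Section 2.3]{PRS}, using the following estimate. Suppose that $\xx(0)=x_0$, that $\psi$ satisfies ($\psi$2), and that $f(r)\ge-C(1+\|\xx(r)\|)$ on $[0,T]$. Then
\begin{equation}\label{length}
e^{-aT}f(T)+\int_0^Te^{-ar}(\psi+f)\,dr\le C\quad\Longrightarrow\quad\int_0^T\|\dot\xx\|\,dr\le C',
\end{equation}
where $\psi$ is evaluated along the curve and $C'$ does not depend on $\xx$. Indeed $\|\xx(r)\|\le\|x_0\|+\int_0^T\|\dot\xx\|$, and it suffices to take $M$ large in ($\psi$2).

\begin{proof}[Proof of Corollary \ref{banach}]
\textbf{Step 1: embedding in a dual space.} The closed span $Y_0$ of $\dom\varphi$ is separable, because $\dom\varphi$ is a countable union of compact sets. The norm and $\psi$ are suprema of continuous affine functions. By Lindel\"of's theorem, countably many of these suffice on $Y_0$. So there is a separable closed subspace $Z\subset Y^*$ such that the restriction map $j\colon Y\to X:=Z^*$ is isometric on $Y_0$ and
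\[
\tilde\psi(w):=\sup_{z\in Z}\{\langle z,w\rangle-\psi^*(z)\}\quad\text{satisfies}\quad\tilde\psi\circ j=\psi\text{ on }Y_0.
\]
Superlinearity makes $\psi^*$ bounded on balls. Hence $\tilde\psi$ satisfies ($\psi$1)--($\psi$3), and its conjugate is $\psi^*|_Z$.

For an absolutely continuous curve $\xx$ in $Y_0$, let $w$ be the weak$^*$ derivative of $j\xx$. We claim that
\begin{equation}\label{action}
\int_s^t\psi(\dot\xx)\,dr=\int_s^t\tilde\psi(w)\,dr=\sup\sum_i(r_i-r_{i-1})\,\psi\Big(\frac{\xx(r_i)-\xx(r_{i-1})}{r_i-r_{i-1}}\Big),
\end{equation}
with the supremum over the partitions of $[s,t]$. By lower semicontinuity, $\tilde\psi(w)$ is at most the expression \eqref{rate} a.e. If $\tilde\psi(w)$ is integrable, Jensen's inequality and Lebesgue's differentiation theorem give equality a.e. This proves the first identity. For the second, use Jensen's inequality in one direction and Fatou's lemma along uniform partitions in the other. If $\xx$ is a.e.\ differentiable, then $w=j\dot\xx$, so \eqref{rate} yields the usual integral. The same argument applies to any such curve in $Y$, after enlarging $Y_0$.

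\textbf{Step 2: the curve.} For $R>\|x_0\|$ define $\varphi_R(jx):=\varphi(x)$ if $x\in Y_0$ and $\|x\|\le R$, and $\varphi_R:=\infty$ elsewhere on $X$. Its sublevels are norm compact, so Theorem \ref{main} applies to $(\varphi_R,\tilde\psi)$ and gives a pair $(j\xx,E)$. Since $S\ge-\psi(0)$, inequalities \eqref{EDI} and \eqref{length} bound $\sup\|\xx\|$ independently of $R$. Choose $R$ larger than this bound.

On sublevels of $\varphi_R$, weak$^*$ convergence implies norm convergence. Inside the open ball, composing test functions with $j$ shows that subgradients of $\varphi_R$ are subgradients of $\varphi$. Also $p\le0$ on $\partial\varphi_R$. Together with \eqref{defect}, these facts give
\[
S(r,j\xx(r),E(r))\ge S^-_\eta(\xx(r))\ge S^-(\xx(r)).
\]
Now \eqref{weighted} with $s=0$ gives $\J^a(t,\xx)\le0$, and \eqref{EDI} gives \eqref{local}.

\textbf{Step 3: the minimum.} Let $\xx_n$ be a minimizing sequence with $\J^a(T,\xx_n)\le0$. These curves lie in $Y_0$, because $S^-=\infty$ outside it. By \eqref{length} they are uniformly bounded, and then $\int\psi(\dot\xx_n)$ and $\int(S^-+a\varphi)(\xx_n)$ are bounded too. Superlinearity makes them uniformly absolutely continuous.

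Every interval $I$ contains times $t_n$ with $(S^-+a\varphi)(\xx_n(t_n))\le C/|I|$. Under either hypothesis the points $\xx_n(t_n)$ lie in a compact set. By equicontinuity, $\{\xx_n(t)\}_n$ is totally bounded for each $t$. So a subsequence converges uniformly to an absolutely continuous curve. This curve is a minimizer by Fatou's lemma, \eqref{action} and the identity
\[
\int_0^Te^{-ar}f\,dr=e^{-aT}\int_0^Tf\,dr+a\int_0^Te^{-at}\int_0^tf\,dr\,dt.\qedhere
\]
\end{proof}

For time-dependent data on $X=Z^*$, let $S^-(t,x)$ be the infimum of $\liminf_n\psi^*(t_n,x_n,-z_n)$ over $z_n\in\partial_x\varphi(t_n,x_n)$ with $(t_n,x_n)\to(t,x)$ in norm. Define $\J^a$ as before, with $-\partial_t\varphi$ added inside the bracket under the integral. The hypotheses below follow from those of \cite[Theorem 6.5]{PRS}. That theorem also requires reflexivity and either $a>b$, or $a=b$ with a coercive slope.

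\begin{cor}\label{nonaut}
Let $\psi$ satisfy \textup{($\psi$1)}, \textup{($\psi$2)} and $\sup\psi(t,x,0)<\infty$, and let $\psi^*$ be norm upper semicontinuous. Let $\varphi$ have domain $[0,T]\times D$ and boundedly compact sublevels. Suppose that $\varphi$ is differentiable in time, with
\[
|\partial_t\varphi|\le b\big(\varphi+c(1+\|x\|)\big)\qquad\text{for some }b>0,
\]
and that $\bar a\varphi-\partial_t\varphi$ is lower semicontinuous on $\dom\varphi$ for some $\bar a\ge0$. For each $x_0\in D$ there is a curve from $x_0$ with $\J^a(t,\xx)\le0$ for all $t\in[0,T]$ and all $a\ge\bar a$.
\end{cor}

\begin{proof}
The bound on $\partial_t\varphi$ forces $\varphi\ge-c(1+\|x\|)$. For $R>\|x_0\|$, let $\varphi_R=\varphi$ where $\|x\|\le R$ and $\varphi_R=\infty$ elsewhere. Its sublevels are norm compact, which gives ($\varphi$1), ($\varphi$2) and ($\psi$3). If $(p,z)\in\partial\varphi_R(t,x)$, then $z\in\partial_x\varphi_R(t,x)$ and $p\le\partial_t\varphi(t,x)$. Since $\psi^*\ge-C$, condition (P) holds.

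Let $S^-_R\ge-C$ be the relaxed slope of $\varphi_R$. Writing $-p\ge(\bar a\varphi-\partial_t\varphi)-\bar a\varphi$ along the sequences that define $S$, we get
\[
S(t,x,e)\ge S^-_R(t,x)-\partial_t\varphi(t,x)-\bar a\big(e-\varphi(t,x)\big).
\]
So for $a\ge\bar a$ the pair of Theorem \ref{main} satisfies $S+aE\ge S^-_R+a\varphi-\partial_t\varphi$. By \eqref{weighted}, the claim holds with $S^-_R$ in place of $S^-$.

For $a=\max\{\bar a,b\}$ we have $a\varphi-\partial_t\varphi\ge-ac(1+\|x\|)$. Thus \eqref{length} bounds $\xx$ independently of $R$. For larger $R$ we have $S^-_R=S^-$ along the curve.
\end{proof}

\section{A convex energy with no gradient flow}\label{s6}

We now prove Theorem \ref{counter}. One coordinate acts as a clock. As it advances, it forces the other coordinates, one at a time, to obey a recursion that has no solution. In this section $|\cdot|$ denotes Hilbert norms, and Hilbert spaces are identified with their duals.

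\subsection{The norm}
Let $(e_k)$ be the standard basis of $\ell^2$ and let $H_k:=\overline{\operatorname{span}}\{e_j:j\ge k\}$. Let $\mathcal U$ be the Hilbert sum of the sequences $u=(u_m)_{m\ge1}$ with
\[
u_{3k-2}\in H_k,\qquad u_{3k-1},\,u_{3k}\in H_{k+1}.
\]
Set $X:=\R\times\mathcal U\cong\ell^2$. Split $v=(v^0,v_u)\in X$ into four \emph{blocks}: the scalar $v^0$, and $v^i:=(v_m)_{m\equiv i\ (\mathrm{mod}\ 3)}$ for $i=1,2,3$. Define
\[
N(v):=\sum_{i=0}^3|v^i|,\qquad\|v\|^2:=N(v)^2+\tfrac1{12}|v|^2,\qquad\psi:=\tfrac12\|\cdot\|^2.
\]
This norm is equivalent to $|\cdot|$. It is uniformly convex because $\|\cdot\|^2-\frac1{12}|\cdot|^2$ is convex.

If $-z\in\partial\psi(v)$, then $-z^i\in N\,\partial|\cdot|(v^i)+\frac1{12}v^i$, where $N=N(v)$. Hence, for each block,
\begin{equation}\label{fr1}
|z^i|\le\tfrac{13}{12}N,\qquad-\langle z^i,v^i\rangle\ge N|v^i|,
\end{equation}
and
\begin{equation}\label{fr2}
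v^i\ne0\quad\Longrightarrow\quad|z^i|>N\ \text{ and }\ v^i=-\lambda z^i\text{ for some }\lambda>0.
\end{equation}

\subsection{The energy}
Put
\[
\sigma_m:=\frac1{m+1},\qquad\omega_m:=\frac1{10(m+1)^2},\qquad W_m:=[\sigma_m-2\omega_m,\sigma_m+2\omega_m].
\]
The \emph{windows} $W_m\subset(0,1)$ are disjoint and decrease to $0$. Let $r_k:=r_0(9/10)^k$, and let $\rho_m:=r_k$ for $m\in\{3k-2,3k-1,3k\}$. Choose $r_0>0$ so small that $42\rho_m\le\omega_m^2$ for all $m$. The set
\[
K:=\{u\in\mathcal U:\ |u_m|\le\rho_m\text{ for all }m\}
\]
is closed, bounded and convex. Define
\begin{gather*}
L_{3k}(u):=L_{3k-1}(u):=\tfrac34u_{3k+1},\qquad L_{3k-2}(u):=\tfrac34(u_{3k-1}+u_{3k})+\tfrac{r_k}ke_k,\\
h_m(u):=12\,|u_m-L_m(u)|.
\end{gather*}
The vector $L_m(u)$ lies in the same space as $u_m$. It depends on one or two \emph{inputs} $u_j$ with $j>m$, and $u_m$ and its inputs lie in pairwise different blocks. Each $h_m$ is convex and $18$-Lipschitz, and $0\le h_m\le\omega_m^2$ on $K$.

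Finally, let
\[
f(s):=\max_{|\sigma|\le12}\big(\sigma s-\tfrac12\sigma^2\big),\qquad f_m(s,u):=\sigma_ms-\tfrac12\sigma_m^2+\omega_m^2+h_m(u),
\]
and
\[
\varphi(s,u):=-11s+\max\Big\{f(s),\ \sup_mf_m(s,u)\Big\}+100\dist(u,K).
\]
This function is convex and Lipschitz. Its sublevels are bounded, since $\varphi\ge|s|-72+100\dist(u,K)$. For $|s|\le1$ we have $f(s)=s^2/2$ and
\begin{equation}\label{gap}
f_m(s,u)-f(s)=\omega_m^2-\tfrac12(s-\sigma_m)^2+h_m(u).
\end{equation}
For $u\in K$, this is negative if $s\notin W_m$ and positive if $|s-\sigma_m|\le\omega_m$.

\subsection{Proof of Theorem \ref{counter}}
Suppose that $\xx=(s,u)$ solves \eqref{DNE} with $\xx(0)=0$. Reducing $T$, we may assume that $|s|<1$. For a.e.\ $t$, write $v=\dot\xx(t)$ and choose $z=(z^0,z_u)\in\partial\varphi(\xx(t))$ with $-z\in\partial\psi(v)$.

\medskip
\textbf{Step 1: $u$ stays in $K$.} If $u\notin K$, then $z_u=\xi+100n$, where $|\xi|\le18$ and $n$ is the unit gradient of $\dist(\cdot,K)$. Some block then has $|z^i|\ge82/\sqrt3$, so $N>18$ by \eqref{fr1}. Again by \eqref{fr1},
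\[
100\langle n,v_u\rangle=\langle z_u-\xi,v_u\rangle\le(18-N)|v_u|\le0.
\]
Thus $\dist(u,K)$ cannot increase while it is positive, and it vanishes identically.

\medskip
\textbf{Step 2: the forces.} For $u\in K$, the convex function $\varphi(s,u)+11s$ equals $s^2/2$ on $[-1,0]$ and near $s=1$. Hence $z^0\le-10$, and $z^0\ge-11$ when $s\ge0$. By \eqref{fr2}, $s$ is nondecreasing, so $s\ge0$. Now \eqref{fr1} and \eqref{fr2} give
\begin{equation}\label{thr}
N\ge\tfrac{120}{13}>9,\qquad\text{and}\qquad v^0>0\ \Longrightarrow\ |z^i|\le\tfrac{13}{12}\cdot11<12\ \text{ for all }i.
\end{equation}

On $K$, the function $\varphi(s,\cdot)$ is constant if $s$ lies in no window. If $s\in W_m$, it is a constant plus the positive part of \eqref{gap}. The convex sum rule therefore gives $z_u=\xi+n$, with $n$ in the normal cone of $K$ at $u$. Here $\xi=0$ if $s$ lies in no window, and otherwise
\[
\xi\in\mu\,\partial h_m(u),\qquad\mu\in[0,1],\qquad\mu=1\text{ if }|s-\sigma_m|\le\omega_m.
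\]
In the latter case $\xi_m=12\mu w$ with $w\in\partial|\cdot|(u_m-L_m(u))$. The other components of $\xi$ vanish, except at the inputs, where their norms are at most $9$.

Moreover $n_j=\nu_ju_j$, with $\nu_j\ge0$ and $\nu_j=0$ unless $|u_j|=\rho_j$. Since $|u_j|\le\rho_j$ at all times, $\langle n_j,v_j\rangle=0$ a.e.

\medskip
\textbf{Step 3: $u_m$ moves only while $s\in W_m$.} Suppose that $v^i\ne0$ for some $i\ge1$. Then
\[
N|v^i|\le-\langle z^i,v^i\rangle=-\langle\xi^i,v^i\rangle,
\]
so $|\xi^i|>9$. Thus $s\in W_m$ for some $m$, and $i$ is the block of $u_m$. For $j\ne m$ in this block, \eqref{fr2} gives $|v_j|^2=-\lambda\langle n_j,v_j\rangle=0$. This proves the claim.

It follows that $s(T)>0$. Otherwise $s\equiv0$ and $v=0$ a.e., contradicting $N>9$.

Fix $m$ so large that $W_m\subset(0,s(T))$, and write $\{t:s(t)\in W_m\}=[t_-,t_+]$. Then $u_m=0$ on $[0,t_-]$, and $u_m$ is constant on $[t_+,T]$. The windows of the inputs lie to the left of $W_m$. So $L_m(u(t))$ equals $\zeta:=L_m(u(T))$ for all $t\ge t_-$.

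\medskip
\textbf{Step 4: $u_m(T)$ is the projection $\bar\zeta$ of $\zeta$ onto the ball of radius $\rho_m$.} Almost everywhere on $[t_-,t_+]$,
\[
v_m=-\lambda z_m,\qquad\lambda\ge0,\qquad z_m=12\mu w+\nu_mu_m,\qquad w\in\partial|\cdot|(u_m-\zeta).
\]
Let $\Pi$ be the orthogonal projection onto $\zeta^\perp$. If $u_m=\zeta$, then $\Pi u_m=0$. Otherwise $w$ is a positive multiple of $u_m-\zeta$. In both cases $\langle z_m,\Pi u_m\rangle\ge0$. So $|\Pi u_m|$ is nonincreasing, and $u_m\in\R\zeta$ throughout.

If $u_m\ne\bar\zeta$, then on this line $u_m-\zeta$ and $u_m-\bar\zeta$ point in the same direction. Also $\langle\nu_mu_m,u_m-\bar\zeta\rangle\ge0$. Therefore
\begin{equation}\label{gate}
\langle z_m,u_m-\bar\zeta\rangle\ge12\mu\,|u_m-\bar\zeta|,
\end{equation}
and $|u_m-\bar\zeta|$ is nonincreasing.

Since $s$ is absolutely continuous and crosses $W_m$, there is a set of times of positive measure with $v^0>0$ and $|s-\sigma_m|\le\omega_m$. At these times $\mu=1$, and $|z_m|<12$ by \eqref{thr}. So \eqref{gate} forces $u_m=\bar\zeta$, and this equality persists up to time $T$.

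\medskip
\textbf{Step 5: the recursion has no solution.} Put $\alpha_k:=u_{3k-2}(T)/r_k\in H_k$. For large $k$, Step 4 gives $u_{3k-1}(T)=u_{3k}(T)=\frac34r_{k+1}\alpha_{k+1}$, and then
\[
\alpha_k=P\Big(\theta\alpha_{k+1}+\frac{e_k}k\Big),\qquad\theta:=2\cdot\Big(\frac34\Big)^2\cdot\frac9{10}=\frac{81}{80}>1.
\]
Here $P$ is the projection onto the unit ball. Since $\alpha_{k+1}\perp e_k$, we have $|\alpha_k|\ge1/k$ and $|\alpha_k|\ge\min\{1,\theta|\alpha_{k+1}|\}$. Iterating,
\[
|\alpha_k|\ge\min\Big\{1,\frac{\theta^j}{k+j}\Big\}\qquad\text{for every }j\ge0.
\]
So $|\alpha_k|=1$ for all large $k$. Consequently $\alpha_k=\gamma_k(\theta\alpha_{k+1}+e_k/k)$ with $0<\gamma_k\le1/\theta$. This gives $|\langle\alpha_k,e_k\rangle|\le1/k$, and $|\langle\alpha_k,e_j\rangle|\le|\langle\alpha_{k+1},e_j\rangle|$ for $j>k$. Hence $|\langle\alpha_k,e_j\rangle|\le1/j$ for all $j\ge k$, and
\[
1=|\alpha_k|^2\le\sum_{j\ge k}j^{-2}<1
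\]
for large $k$. This contradiction shows that \eqref{DNE} has no solution.

\medskip
\textbf{Step 6: De Giorgi's functional.} Since $\varphi$ is convex and Lipschitz, $\partial\varphi$ is bounded and strongly-weakly closed. Therefore $S^-(x)=\min_{z\in\partial\varphi(x)}\psi^*(-z)$. Along any absolutely continuous curve, for a.e.\ $t$ we have $\frac d{dt}\varphi(\xx)=\langle z,\dot\xx\rangle$ for every $z\in\partial\varphi(\xx(t))$. Taking the minimizing $z$ gives
\[
\J^a(T,\xx)=\int_0^Te^{-ar}\big(\psi(\dot\xx)+\psi^*(-z)+\langle z,\dot\xx\rangle\big)\,dr.
\]
The integrand is nonnegative, and it vanishes a.e.\ only if $\xx$ solves \eqref{DNE}. Thus $\J^a(T,\xx)>0$.\qed

\end{document}
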